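\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{problem}{Problem}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\pot}{pot}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title[Free spectra and congruence modularity]{Exponents of free spectra of finite algebras and congruence modularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Finite algebra, identity, free spectrum, congruence modular variety, minimal set, Amitsur's conjecture}

\subjclass[2020]{Primary 08B20; Secondary 08A40, 08B10, 17A30.}

\begin{abstract}
Let $f_A(n)$ be the cardinality of the free algebra of rank $n$ in the variety generated by a finite algebra $A$. We prove that if this variety is congruence modular, then $\log f_A(n)$ has the order of growth $n^t d^n$, where $2t$ is an integer and $d$ is the index of an explicitly described congruence of $A$. Conversely, every locally finite idempotent variety that is not congruence modular has a finite member whose exponent becomes irrational after finitely many operations are added.
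\end{abstract}

\maketitle

\section{Introduction}

S.\,A.~Amitsur conjectured that the codimensions of an associative PI-algebra in characteristic $0$ have an integer exponential rate of growth. This was confirmed by A.~Giambruno and M.\,V.~Zaicev~\cite{GZ}. It was later carried over to finite dimensional Lie algebras by Zaicev~\cite{Zai} and to finite dimensional representations of Lie algebras by A.\,S.~Gordienko~\cite{Gor}. The identities of a finite algebra are measured by another sequence, the cardinalities of its relatively free algebras. Here we determine how far the analog of Amitsur's conjecture for this sequence extends.

Let $A$ be a finite algebra in the sense of universal algebra, with $|A|>1$. The signature may be infinite. The \textit{free spectrum} $f_A(n)$ is the cardinality of the free algebra of rank $n$ in the variety generated by $A$, that is, the number of $n$-ary term operations of $A$. Clearly, $n\leqslant f_A(n)\leqslant |A|^{|A|^n}$. Following A.\,Yu.~Olshanskii~\cite{Ols}, we call
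$$\pot A=\limsup_{n\to\infty}\sqrt[n]{\log f_A(n)}$$
the \textit{potential} of $A$. We write $g(n)\asymp h(n)$ if the ratio of the two sides lies between two positive constants for all large $n$.

\begin{example}
For the two-element Boolean algebra, $\log f_A(n)\asymp 2^n$. For the two-element lattice, $\log f_A(n)\asymp 2^n/\sqrt n$. For the symmetric group $S_3$ we have $f_A(n)=2^n3^{(n-1)2^n+1}$, so $\log f_A(n)\asymp n2^n$.
\end{example}

A variety is \textit{congruence modular} if all its members have modular congruence lattices. By A.~Day's theorem~\cite{Day}, this is equivalent to the existence of certain idempotent terms, so the property survives the addition of operations. It holds for groups, rings, quasigroups and lattices, and for all algebras with a Mal'cev or a near-unanimity term.

G.~Higman~\cite{Hig} and P.\,M.~Neumann~\cite{Neu} showed that, for a finite group, $\log f_A(n)$ is polynomially bounded in the nilpotent case and grows exponentially otherwise. A gap of this kind exists in every congruence modular variety; see J.~Berman and W.~Blok~\cite{BB}, D.~Hobby and R.~McKenzie~\cite[Chapter~12]{HM}, and K.~Kearnes~\cite{Kea}. These theorems do not determine the rate of growth. Berman~\cite{Ber} found the order of $\log f_A(n)$ for simple algebras of Boolean and lattice type, and Olshanskii~\cite{Ols} characterized the finite groups and rings with $\pot A=|A|$. For finite groups, the sequence $\log f_A(n)$ is the subject of the recent preprint~\cite{Log}, and we claim no novelty in that case.

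Yu.\,A.~Bahturin and Olshanskii~\cite[Problem~8]{BO} raised the first half of the following problem for nonassociative algebras over finite fields. We consider both halves for arbitrary finite algebras.

\begin{problem}
Does $\lim\limits_{n\to\infty}\sqrt[n]{\log f_A(n)}$ exist? Is it an integer?
\end{problem}

\begin{theorem}\label{TheoremMain}
Let $A$ be a finite algebra, $|A|>1$, that generates a congruence modular variety. Then there exist $d\in\mathbb N$, $t\in\{-\frac12,0,1,2,\ldots\}$ and $C_1,C_2>0$ such that
$$C_1n^td^n\leqslant\log f_A(n)\leqslant C_2n^td^n\quad\text{for all } n\geqslant2.$$
The number $d$ is the index of a congruence of $A$ and is given by~\eqref{EqD} below.
\end{theorem}

In particular, both answers are positive for such algebras. For a nonzero finite algebra over a field with $q$ elements, the limit asked for in~\cite{BO} is a power of $q$.

The hypothesis cannot be weakened in the following sense. A variety is \textit{idempotent} if each basic operation satisfies $\omega(x,\ldots,x)=x$. An \textit{expansion} of an algebra is obtained by adding operations to it.

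\begin{theorem}\label{TheoremConverse}
Let $\cV$ be a locally finite idempotent variety that is not congruence modular. Then some finite member of $\cV$ has an expansion $E$ by finitely many operations such that $\log f_E(n)\asymp\rho^n$ with $\rho$ irrational.
\end{theorem}

\begin{corollary}
A locally finite idempotent variety is congruence modular if and only if all expansions of its nontrivial finite members have integer potential.
\end{corollary}

For unrestricted algebras the limit need not exist at all (Example~\ref{ExampleNoLimit}). That example has infinitely many basic operations. We do not know whether the limit exists for every finite algebra of finite signature.

The proof of Theorem~\ref{TheoremMain} adapts the scheme of~\cite{Gor}, which goes back to~\cite{GZ,Zai}. There the exponent is the dimension of the largest quotient acting faithfully on a family of irreducible factors that can be linked in a nonzero product. Larger alternating sets cannot occur many times, which confines Young diagrams to a strip, up to boundedly many boxes. The lower bound is obtained by gluing. In our setting irreducible factors are replaced by the minimal sets of~\cite{HM}, alternating polynomials by the spikes defined next, and the rows of a diagram by the frequencies of letters in a word.

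By a \textit{polynomial} we mean an operation on $A$ given by a term with constants from $A$. Let $P_n$ be the set of $n$-ary polynomials, and let $P_n(U)$ consist of those with all values in $U\subseteq A$. Replacing constants by new variables, we get
\begin{equation}\label{EqTermsPolys}
f_A(n)\leqslant|P_n|\leqslant f_A(n+|A|).
\end{equation}

A \textit{cube} is a product $D_1\times\dots\times D_k$, $k\geqslant1$, of two-element subsets of $A$, called its \textit{sides}. A polynomial $p\in P_k$ is a \textit{spike} on this cube if it takes one value at some point of the cube, the \textit{apex}, and one other value at all the remaining points. For instance, if $a<b$ in a lattice, then $x_1\wedge\dots\wedge x_k$ is a spike on $\{a,b\}^k$. Spikes are relatives of Higman's commutator words and of the absorbing polynomials of higher commutator theory~\cite{Hig,AM}. Any side of a cube with $k\geqslant2$ can be deleted: fixing a variable at its apex value leaves a spike.

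A set $\cE$ of two-element subsets of $A$ is \textit{persistent} if for every $m$ there is a spike on a cube in which each member of $\cE$ is a side at least $m$ times. It is \textit{$U$-persistent} if these spikes can be chosen in the sets $P_k(U)$. For a congruence $\theta$ let $\cE(\theta)=\{\{a,b\}\mid(a,b)\notin\theta\}$. Put
\begin{equation}\label{EqD}
d=d(A)=\max\bigl\{|A/\theta|\ \bigm|\ \theta\text{ is a congruence and }\cE(\theta)\text{ is persistent}\bigr\}.
\end{equation}
The empty set is persistent, so $d\geqslant1$.

Until the end of Section~\ref{SectionLower} we assume that $A$ generates a congruence modular variety. Let $U\subseteq A$, $|U|\geqslant2$, be the image of a unary polynomial $e$ with $e\circ e=e$. We call $U$ a \textit{loop target} if some binary polynomial restricts to a loop operation $+$ on $U$, with neutral element $0$. We call $U$ a \textit{lattice target} if $U=\{0,1\}$ and some binary polynomials restrict to the lattice operations $\wedge$, $\vee$ on $U$.

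\begin{lemma}\label{LemmaTargets}
There is a finite family $\cU$ of loop and lattice targets such that for any $a\ne b$ in $A$ there exist $U\in\cU$ and $h\in P_1(U)$ with $h(a)\ne h(b)$.
\end{lemma}
\begin{proof}
Let $\cU$ consist of the $\langle\alpha,\beta\rangle$-minimal sets for all covering pairs $\alpha\prec\beta$ of congruences. We quote the following facts about such a set $U$ from~\cite{HM}.
\begin{enumerate}
\item $U$ is the image of a polynomial $e=e\circ e$. For every $(a,b)\in\beta\setminus\alpha$ there is $h\in P_1(U)$ with $(h(a),h(b))\notin\alpha$ (Theorems 2.8 and 2.11).
\item In a congruence modular variety, the type of $\langle\alpha,\beta\rangle$ is $\mathbf2$, $\mathbf3$ or $\mathbf4$, and the tail of $U$ is empty (Theorem 8.5).
\item For types $\mathbf3$ and $\mathbf4$, a minimal set with empty tail has two elements and carries polynomial lattice operations (Lemma 4.17).
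\item For type $\mathbf2$ and empty tail, some ternary polynomial $\mu$ preserves $U$, satisfies $\mu(x,x,y)=\mu(y,x,x)=y$ on $U$, and becomes a permutation of $U$ whenever two arguments are fixed in $U$ (Lemma 4.20).
\end{enumerate}
In the last case $x+y=\mu(x,0,y)$ is a loop operation for any $0\in U$. So every $U\in\cU$ is a target. Given $a\ne b$, apply (1) to the congruence $\beta$ generated by $(a,b)$ and any $\alpha\prec\beta$.
\end{proof}

We fix $\cU$ and one structure of a target on each $U\in\cU$. By Lemma~\ref{LemmaTargets}, a polynomial $p$ is determined by the compositions $h\circ p$ with $h\in P_1(U)$, $U\in\cU$. Hence
\begin{equation}\label{EqReduction}
\max_{U\in\cU}|P_n(U)|\leqslant|P_n|\leqslant\prod_{U\in\cU}|P_n(U)|^{|P_1(U)|}.
\end{equation}
Composing a spike with a map $h$ that separates its two values gives a spike. Since $\cU$ is finite, every persistent set is $U$-persistent for some $U\in\cU$.

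For a lattice target $U$, write $a\sqsubseteq b$ if $h(a)\leqslant h(b)$ for all $h\in P_1(U)$. Let $\kappa_U$ consist of the pairs with $a\sqsubseteq b\sqsubseteq a$. This equivalence relation is preserved by unary polynomials, so it is a congruence. The set $A/\kappa_U$ is partially ordered by $\sqsubseteq$. It has at least two elements, because $e$ separates $0$ and $1$.

\begin{lemma}\label{LemmaLattice}
Let $U$ be a lattice target. Then $P_n(U)$ is the set of all monotone maps $(A/\kappa_U)^n\to\{0,1\}$, regarded as maps on $A^n$. A set $\cE$ is $U$-persistent if and only if $\cE\subseteq\cE(\kappa_U)$.
\end{lemma}
\begin{proof}
Changing one argument at a time, we see that every $p\in P_n(U)$ is monotone. For $w\in A^n$, the meet of all $h(x_i)$ with $1\leqslant i\leqslant n$, $h\in P_1(U)$ and $h(w_i)=1$ is the indicator of $\{x\mid w_i\sqsubseteq x_i\text{ for all }i\}$. Every nonzero monotone map is a join of such indicators.

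If $p\in P_k(U)$ is a spike, then deleting all sides but one gives an element of $P_1(U)$ that separates the two points of the remaining side. So all sides lie in $\cE(\kappa_U)$. Conversely, if $h_i\in P_1(U)$ separates the points of $D_i$, then $h_1(x_1)\wedge\dots\wedge h_k(x_k)$ is a spike on $D_1\times\dots\times D_k$.
\end{proof}

For a loop target $U$, let $x-y$ denote the unique $z\in U$ with $z+y=x$. A finite set of functions into $U$ that is closed under pointwise $+$ is also closed under $-$, since the translations of this set are injective. In particular, this applies to $P_n(U)$.

\begin{lemma}\label{LemmaAbsorbing}
Let $U$ be a loop target, and suppose that $P_k(U)$ contains a spike on $\{a_1,b_1\}\times\dots\times\{a_k,b_k\}$, with any apex. Then there is $q\in P_k(U)$ such that $q(b_1,\ldots,b_k)\ne0$ and $q(x)=0$ for every $x\in A^k$ having $x_i=a_i$ for some $i$.
\end{lemma}
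\begin{proof}
Subtracting a constant, we get $p\in P_k(U)$ that is nonzero at exactly one point $v$ of the cube. Let $\Delta_ip=p-p|_{x_i=a_i}$. This polynomial vanishes on the set $x_i=a_i$, and also on each set $x_j=a_j$ on which $p$ vanishes. On the cube it is nonzero at exactly one point, which is obtained from $v$ by putting $b_i$ in the $i$th place. Take $q=\Delta_k\cdots\Delta_1p$.
\end{proof}

\begin{lemma}\label{LemmaCongruence}
Every persistent set is contained in a persistent set of the form $\cE(\theta)$. Consequently, if the two-element subsets of $X\subseteq A$ form a persistent set, then $|X|\leqslant d$.
\end{lemma}
\begin{proof}
Let $\cE$ be $U$-persistent. If $U$ is a lattice target, take $\theta=\kappa_U$. Let $U$ be a loop target. We may assume that $\cE$ is a maximal $U$-persistent set. Let $\theta$ be the congruence generated by all $(c,c')$ with $\{c,c'\}\notin\cE$. Then $\cE(\theta)\subseteq\cE$, and we claim that equality holds.

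Suppose that $\{a,b\}\in\cE$ and $(a,b)\in\theta$. Then $a$ and $b$ are joined by a chain with links of the form $\{h(c),h(c')\}$, where $h\in P_1$ and $\{c,c'\}\notin\cE$. Consider a spike from $P_k(U)$ on $\{a,b\}\times D_2\times\dots\times D_k$. Take $q$ from Lemma~\ref{LemmaAbsorbing} with $a_1=a$ and $b_1=b$. The map $x\mapsto q(x,b_2,\ldots,b_k)$ is zero at $a$ and nonzero at $b$. Hence it is zero at exactly one end of some link $\{h(c),h(c')\}$. Then $q(h(x_1),x_2,\ldots,x_k)$ is a spike on $\{c,c'\}\times D_2\times\dots\times D_k$.

Thus any side equal to $\{a,b\}$ can be exchanged for a side outside $\cE$. Start from a cube containing each member of $\cE$ at least $m(|A|^2+1)$ times, and make $m|A|^2$ exchanges. In the resulting cube each member of $\cE$, and some $\{c,c'\}\notin\cE$, occurs at least $m$ times. The same $\{c,c'\}$ appears for infinitely many $m$. This contradicts the maximality of $\cE$.

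Finally, if all two-element subsets of $X$ lie in $\cE(\theta)$, then $X$ maps injectively to $A/\theta$.
\end{proof}

\section{Upper bound}

Let $U$ be a loop target. Fix a linear order on $A$ and order each $A^n$ lexicographically. For a word $w\in A^n$ put
$$R_w=\{p\in P_n(U)\mid p(v)=0\text{ for all }v<w\},\qquad\Phi(w)=\{p(w)\mid p\in R_w\}.$$
Evaluation at $w$ is a homomorphism of the loop $R_w$ onto $\Phi(w)$. Its kernel is the next set $R_{w'}$, or $\{0\}$ if $w$ is the last word. All fibers of a surjective homomorphism of finite loops have the same size. Therefore
\begin{equation}\label{EqSum}
\log|P_n(U)|=\sum_{w\in A^n}\log|\Phi(w)|.
\end{equation}

The next lemma plays the role of the restriction on Young diagrams in~\cite[Lemma~6]{Gor}.

\begin{lemma}\label{LemmaStrip}
There is a number $M$ such that $\Phi(w)=\{0\}$ whenever $d+1$ distinct letters occur in $w$ at least $M$ times each.
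\end{lemma}
\begin{proof}
By Lemma~\ref{LemmaCongruence} and the finiteness of $A$, there is $m$ with the following property: if $X\subseteq A$ and $|X|=d+1$, then no cube that has each two-element subset of $X$ as a side at least $m$ times carries a spike. Put $M=md$.

Suppose that each letter of such a set $X$ occurs in $w$ at least $M$ times. For every pair $a<b$ in $X$ choose $m$ positions at which $w$ has the letter $b$. A letter belongs to $d$ pairs, so all chosen positions can be taken distinct. Let the positions chosen for $a<b$ range over $\{a,b\}$, and keep the other letters of $w$ fixed. We obtain a cube, and each of its points other than $w$ precedes $w$. Any $p\in R_w$ with $p(w)\ne0$ would give a spike on this cube. Hence $\Phi(w)=\{0\}$.
\end{proof}

To get the exact power of $n$, we use a well partial order due to E.~Aichinger, P.~Mayr and R.~McKenzie. Write $z\preccurlyeq w$ if $w$ is obtained from $z$ by repeatedly inserting a letter somewhere to the right of an occurrence of the same letter. By~\cite[Lemma~3.2]{AMM}, every upward closed set of nonempty words has finitely many $\preccurlyeq$-minimal elements. The first step of the next proof is a version of~\cite[Lemma~5.1]{AMM}. The counting step is the one used for ordered languages by S.~Sam and A.~Snowden~\cite{SS}.

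\begin{lemma}\label{LemmaExact}
If $U$ is a loop target, then $\log|P_n(U)|\asymp n^{t_U}d_U^n$ for some integers $t_U\geqslant0$ and $d_U\geqslant1$.
\end{lemma}
\begin{proof}
Let $\sigma\colon A^n\to A^{n+1}$ insert a copy of the $i$th letter at a fixed place to the right of position $i$. This map strictly preserves the lexicographic order. So $p\mapsto p\circ\sigma$ sends $R_{\sigma(w)}$ into $R_w$, and $\Phi(\sigma(w))\subseteq\Phi(w)$. Thus for each $u\in U$ the set $\{w\mid u\notin\Phi(w)\}$ is upward closed with respect to $\preccurlyeq$. It follows that there is a finite set $Z$ of words such that $\Phi(w)$ is determined by $\{z\in Z\mid z\preccurlyeq w\}$.

Let $z=z_1\ldots z_k$, $B_i=\{z_1,\ldots,z_i\}$ and $B_0=\varnothing$. Then $z\preccurlyeq w$ means that $w\in z_1B_1^*z_2B_2^*\cdots z_kB_k^*$. Consider the automaton with states $0,\ldots,k+1$ that starts in the state $0$ and moves as follows:
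\begin{itemize}
\item from a state $i<k$, the letter $z_{i+1}$ leads to $i+1$;
\item in a state $i\leqslant k$, any other letter of $B_i$ causes no move;
\item all remaining transitions lead to $k+1$.
\end{itemize}
Since the sets $B_i$ increase, matching each $z_i$ as early as possible does no harm. So the automaton ends in the state $k$ exactly when $z\preccurlyeq w$.

Run the automata for all $z\in Z$ in parallel. The final state determines $\Phi(w)$. No component of the state ever decreases. Hence the matrix $L$ that counts the letters leading from one state to another is triangular in a suitable order, with diagonal entries in $\{0,1,\ldots,|A|\}$. By~\eqref{EqSum}, $\log|P_n(U)|$ is a fixed linear combination of the entries of $L^n$. For large $n$ it therefore equals $\sum_{j=1}^{|A|}g_j(n)j^n$ with real polynomials $g_j$. It is positive, since $P_n(U)$ contains the constants from $U$. The leading term gives the assertion.
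\end{proof}

\begin{lemma}\label{LemmaLatticeUpper}
Let $U$ be a lattice target and $s=|A/\kappa_U|$. If $A/\kappa_U$ is an antichain, then $|P_n(U)|=2^{s^n}$. Otherwise $\log|P_n(U)|=O(s^n/\sqrt n)$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{LemmaLattice}. Let $a$ lie strictly below $b$ in $A/\kappa_U$. Partition $(A/\kappa_U)^n$ by fixing the set of positions with letters in $\{a,b\}$ and fixing the letters in all other positions. There are $\binom nk(s-2)^{n-k}$ parts isomorphic to the Boolean lattice $\{0,1\}^k$. By G.~Hansel's theorem~\cite{Han}, such a part admits at most $3^{\binom{k}{\lfloor k/2\rfloor}}$ monotone maps to $\{0,1\}$. Since $\binom{k}{\lfloor k/2\rfloor}\leqslant2^k/\sqrt{k+1}$, we get
$$\log_3|P_n(U)|\leqslant\sum_{k=0}^n\binom nk\frac{2^k(s-2)^{n-k}}{\sqrt{k+1}}=s^n\,\mathbb E\frac1{\sqrt{\xi+1}},$$
where $\xi$ is binomial with parameters $n$ and $2/s$. It remains to note that
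$\bigl(\mathbb E\frac1{\sqrt{\xi+1}}\bigr)^2\leqslant\mathbb E\frac1{\xi+1}\leqslant\frac{s}{2(n+1)}$.
\end{proof}

\begin{theorem}\label{TheoremUpper}
There is $r$ such that $\log|P_n(U)|=O(n^rd^n)$ for every $U\in\cU$.
\end{theorem}
\begin{proof}
Let $U$ be a loop target. By Lemma~\ref{LemmaStrip}, a word that contributes to~\eqref{EqSum} has all but at most $M|A|$ of its positions filled from a set of $d$ letters. There are $O(n^{M|A|}d^n)$ such words, and each contributes at most $\log|U|$.

If $U$ is a lattice target, then $\cE(\kappa_U)$ is persistent by Lemma~\ref{LemmaLattice}. Thus $|A/\kappa_U|\leqslant d$, and Lemma~\ref{LemmaLatticeUpper} applies.
\end{proof}

\section{Lower bound}\label{SectionLower}

\begin{lemma}\label{LemmaGlue}
Let $U$ be a loop target, let $\cE(\theta)$ be $U$-persistent, and let $s=|A/\theta|\geqslant2$. Then $|P_n(U)|\geqslant2^{s^n}$.
\end{lemma}
\begin{proof}
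Let $X$ be a set of representatives of the $\theta$-classes, and let $w\in X^n$. Consider the cube whose sides are indexed by the pairs $(i,a)$ with $1\leqslant i\leqslant n$ and $a\in X\setminus\{w_i\}$, the side with index $(i,a)$ being $\{a,w_i\}$. All these sides lie in $\cE(\theta)$. Deleting sides from a larger cube, we find a spike on this cube with all its values in $U$.

Lemma~\ref{LemmaAbsorbing} gives a polynomial $q$, in variables $y_{i,a}$ and with values in $U$, that vanishes as soon as some $y_{i,a}$ equals $a$, and is nonzero when $y_{i,a}=w_i$ for all $(i,a)$. Substitute $x_i$ for every $y_{i,a}$. The resulting polynomial $q_w\in P_n(U)$ is nonzero at $w$ and zero at all other points of $X^n$.

For $Y\subseteq X^n$, the sum of the $q_w$ over $w\in Y$, with any bracketing, is nonzero on $Y$ and zero on $X^n\setminus Y$. These $2^{s^n}$ sums are distinct.
\end{proof}

\begin{lemma}\label{LemmaLatticeLower}
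Let $U$ be a lattice target and $s=|A/\kappa_U|$. Then $\log|P_n(U)|\geqslant Cs^n/\sqrt n$ for some $C>0$.
\end{lemma}
\begin{proof}
Choose a strictly increasing map $\nu\colon A/\kappa_U\to\mathbb Z$. For a uniformly random $x\in(A/\kappa_U)^n$, the sum $\sum_i\nu(x_i)$ has variance $O(n)$. By Chebyshev's inequality, this sum lies in an interval of length $O(\sqrt n)$ for at least half of the points. So one of its level sets has at least $C's^n/\sqrt n$ elements, where $C'>0$. A level set is an antichain, and every map from an antichain to $\{0,1\}$ extends to a monotone map. Now apply Lemma~\ref{LemmaLattice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremMain}]
By Lemmas~\ref{LemmaExact}, \ref{LemmaLatticeUpper} and~\ref{LemmaLatticeLower}, for each $U\in\cU$ we have $\log|P_n(U)|\asymp n^{t_U}d_U^n$ with $d_U\in\mathbb N$ and $t_U\in\{-\frac12,0,1,2,\ldots\}$. For a lattice target, $d_U=|A/\kappa_U|$. By~\eqref{EqReduction}, $\log|P_n|$ has the largest of these orders of growth. By~\eqref{EqTermsPolys}, so does $\log f_A(n)$. Since $f_A(n)\geqslant2$ for $n\geqslant2$, the constants can be chosen to work for all such $n$.

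It remains to show that $\max_Ud_U=d$. Theorem~\ref{TheoremUpper} gives $d_U\leqslant d$ for all $U$, which settles the case $d=1$. Let $d\geqslant2$. Choose $\theta$ attaining the maximum in~\eqref{EqD}, and choose $U\in\cU$ such that $\cE(\theta)$ is $U$-persistent. If $U$ is a loop target, then $d_U\geqslant d$ by Lemma~\ref{LemmaGlue}. If $U$ is a lattice target, then $\kappa_U\subseteq\theta$ by Lemma~\ref{LemmaLattice}, and again $d_U\geqslant d$.
\end{proof}

\section{Non-modular varieties}

Let $\cV$ be as in Theorem~\ref{TheoremConverse}. The failure of modularity will provide an algebra in which one coordinate carries information only while another coordinate stays in a given set. The next lemma is a form of the special pentagons known from work on Taylor's modularity conjecture; see~\cite{Opr} and the references there. We include a proof.

\begin{lemma}\label{LemmaPentagon}
There exist finite algebras $T,Q\in\cV$ with $|Q|\geqslant2$, and a set $\varnothing\ne S\subsetneqq T$, such that every basic operation $\omega$ has the following property:
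\begin{equation}\label{EqStar}
\text{if $\omega^T(\tau_1,\ldots,\tau_m)\in S$ and $\omega^Q$ depends on its $i$th argument, then $\tau_i\in S$.}
\end{equation}
\end{lemma}
\begin{proof}
Let $F$ be the free algebra of $\cV$ on $x_1,x_2,x_3,x_4$. Let $\alpha$ be the congruence generated by $(x_1,x_4)$ and $(x_2,x_3)$, let $\beta$ be generated by $(x_1,x_2)$ and $(x_3,x_4)$, and let $\delta$ be generated by $(x_2,x_3)$. Day's theorem~\cite{Day} says that a variety is congruence modular if and only if $(x_1,x_4)\in\delta\vee(\alpha\wedge\beta)$. So this relation fails in $F$.

Let $T$ be the free algebra of $\cV$ on $x,y$. The homomorphism $F\to T\times T$ given by
$$x_1\mapsto(x,x),\quad x_2\mapsto(y,x),\quad x_3\mapsto(y,y),\quad x_4\mapsto(x,y)$$
has kernel $\alpha\wedge\beta$. It is onto: for binary terms $g$ and $h$, idempotence shows that $g(h(x_1,x_4),h(x_2,x_3))$ is mapped to $(g(x,y),h(x,y))$. Hence the congruence $\gamma$ of $T\times T$ generated by $((y,x),(y,y))$ does not contain $((x,x),(x,y))$.

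For $\tau\in T$ put $\gamma_\tau=\{(q,q')\mid((\tau,q),(\tau,q'))\in\gamma\}$. By idempotence, $\gamma_\tau$ is a congruence of $T$, and $\gamma_y=T\times T$. On the other hand, $\gamma_x\ne T\times T$. Choose a maximal proper congruence $\eta\supseteq\gamma_x$, and put
$$Q=T/\eta,\qquad S=\{\tau\in T\mid\gamma_\tau\subseteq\eta\}.$$
Then $x\in S$ and $y\notin S$.

Suppose that $\tau=\omega(\tau_1,\ldots,\tau_m)\in S$ and, say, $\tau_1\notin S$. Consider the pairs $(q,q')$ such that $\omega(q,q_2,\ldots,q_m)$ and $\omega(q',q_2,\ldots,q_m)$ are $\eta$-related for all $q_2,\ldots,q_m\in T$. They form an equivalence relation containing $\eta$. It contains $\gamma_{\tau_1}$ too, because $\gamma$ is a congruence and $\gamma_\tau\subseteq\eta$. So it contains $\eta\vee\gamma_{\tau_1}=T\times T$. Thus $\omega^Q$ does not depend on its first argument.
\end{proof}

Put $k=|T|\geqslant2$. Property~\eqref{EqStar} is preserved when $Q$ is replaced by a direct power, so we may assume that $|Q|\geqslant k^{k+1}$. Let
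$$\rho=|Q|\,k^{1+1/k}.$$
The algebraic integer $k^{1/k}$ lies strictly between $1$ and $2$. Therefore $\rho$ is irrational.

Consider the algebra $B=T^{k+1}\times T\times Q\in\cV$. We write its elements as $(u,\tau,q)$ with $u=(u_0,\ldots,u_k)$, and call an element \textit{live} if $\tau\in S$. Fix $s\in S$, $s'\in T\setminus S$, $q_0\in Q$ and an injection $\iota\colon T\to Q$. We add two finite families of operations to $B$. For each map $\varphi\colon Q^2\to Q$ let
$$h_\varphi\bigl((u,\tau,q),(u',\tau',q')\bigr)=\begin{cases}(u,s,\varphi(q,q'))&\text{if }\tau,\tau'\in S,\\(u,s',q_0)&\text{otherwise.}\end{cases}$$
For $0\leqslant j\leqslant k$ and elements $b^i=(u^i,\tau^i,q^i)$, $0\leqslant i\leqslant k$, let
$$g_j(b^0,\ldots,b^k)=\begin{cases}(u^0,s,\iota(c))&\text{if the $u^i_i$ with $i\ne j$ have a common value $c$,}\\(u^0,s',q_0)&\text{otherwise.}\end{cases}$$

Identify $(u,\tau,q)$ with $(u,\tau,q')$ whenever $\tau\notin S$. This equivalence is preserved by the operations of $\cV$ because of~\eqref{EqStar}. It is preserved by $h_\varphi$ and $g_j$ because they ignore the third component of a non-live argument. Let $E$ be the quotient. It is an expansion of a finite member of $\cV$ by finitely many operations.

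We write a point of $B^n$ as $(y,\mathbf q)$. Here $\mathbf q\in Q^n$, and $y\in(T^n)^{k+2}$ has rows $y_0,\ldots,y_k$ listing the coordinates $u_0,\ldots,u_k$ of the $n$ arguments, and one more row listing their coordinates $\tau$. Let $p$ be an $n$-ary term. By induction on $p$, the coordinate $u_i$ of $p(y,\mathbf q)$ depends only on $y_i$, and the coordinate $\tau$ depends only on $y$. Let $D(p)$ be the set of those $y$ for which $p(y,\mathbf q)$ is live. Two terms define the same operation on $E$ exactly when their first two components coincide everywhere and their third components coincide at all points where they are live.

\begin{lemma}\label{LemmaEUpper}
$\log f_E(n)=O(\rho^n)$.
\end{lemma}
\begin{proof}
Let $D\subseteq(T^n)^{k+2}$. For $0\leqslant j\leqslant k$, let $\sim_j$ be the equivalence relation on $D$ generated by the pairs $y,y'\in D$ such that $y_i=y'_i$ for some $i\in\{0,\ldots,k\}\setminus\{j\}$. Let $\sim$ be the intersection of all $\sim_j$.

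The set $D/{\sim}$ embeds in $\prod_{j=0}^kD/{\sim_j}$. The row $y_i$ determines the $\sim_j$-class of $y$ for all $j\ne i$. So the projection of $D/{\sim}$ that omits the $i$th coordinate has at most $k^n$ elements. The Loomis--Whitney inequality~\cite{LW} states that the $k$th power of the size of a finite subset of a product of $k+1$ sets is at most the product of the sizes of these $k+1$ projections. Hence
\begin{equation}\label{EqLW}
|D/{\sim}|\leqslant k^{(1+1/k)n}.
\end{equation}

We claim that if $D\subseteq D(p)$, then for $y\in D$ the third component of $p(y,\mathbf q)$ depends only on $\mathbf q$ and the $\sim$-class of $y$. We keep $D$ fixed and use induction on $p$. The claim is clear for a variable.

If $p=h_\varphi(p_1,p_2)$, then $D\subseteq D(p_1)\cap D(p_2)$, and the inductive assumption applies to $p_1$ and $p_2$.

Let $p=\omega(p_1,\ldots,p_m)$, where $\omega$ is an operation of $\cV$. By~\eqref{EqStar}, $D\subseteq D(p_i)$ for every argument $i$ on which $\omega^Q$ depends. The inductive assumption applies to these $p_i$, and the other arguments do not affect the third component.

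Let $p=g_j(p_0,\ldots,p_k)$. For $y\in D$ the third component is $\iota(c(y))$, where, for each $i\ne j$, the element $c(y)$ is the coordinate $u_i$ of $p_i(y,\mathbf q)$. Thus $c(y)=c(y')$ whenever $y,y'\in D$ and $y_i=y'_i$ for some $i\ne j$. So $c$ is constant on the $\sim_j$-classes, and the claim follows.

There are at most $k^{(k+2)k^{(k+2)n}}$ possibilities for the first two components of $p$. They determine $D(p)$. By the claim with $D=D(p)$ and by~\eqref{EqLW}, at most $|Q|^{\rho^n}$ possibilities remain for the third component on $D(p)\times Q^n$. Since $k^{k+2}\leqslant\rho$, the lemma is proved.
\end{proof}

\begin{lemma}\label{LemmaELower}
If $k$ divides $n$, then $f_E(n)\geqslant|Q|^{\rho^n}$.
\end{lemma}
\begin{proof}
Let $n=kN$. For each $i\in\{0,\ldots,k\}$, split the $n$ positions of the row $y_i$ into $k$ blocks of length $N$, labeled by the indices $j\in\{0,\ldots,k\}\setminus\{i\}$. Given $W=(W_0,\ldots,W_k)\in(T^N)^{k+1}$, define $y(W)$ by writing $W_j$ in every block labeled $j$ and filling the last row with $s$. Let $X$ be the set of all points $(y(W),\mathbf q)$. Then $|X|=k^{(k+1)N}|Q|^n=\rho^n$.

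The variables are live on $X$, and their third components are the entries of $\mathbf q$. Fix $j$ and $1\leqslant\ell\leqslant N$. For each $i\ne j$, take as the argument $b^i$ of $g_j$ the variable that occupies the $\ell$th position of the block labeled $j$ in the row $y_i$. Take any variable as $b^j$. The resulting term is live on $X$, and its third component is the image under $\iota$ of the $\ell$th entry of $W_j$.

So we have terms that are live on $X$ and whose third components separate the points of $X$. Every operation on the finite set $Q$ is a composition of binary operations~\cite{Sie}. Applying the operations $h_\varphi$ to these terms, we therefore obtain every map $X\to Q$ as the third component of a term that is live on $X$. Different maps give different term operations of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremConverse}]
The sequence $f_E(n)$ is nondecreasing. Hence Lemmas~\ref{LemmaEUpper} and~\ref{LemmaELower} give $\log f_E(n)\asymp\rho^n$.
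\end{proof}

\section{Examples}

\begin{example}
Suppose that $A$ generates a congruence distributive variety. Then $d$ is the largest cardinality of a subdirectly irreducible homomorphic image of $A$, and $t\in\{-\frac12,0\}$. If $A$ is a lattice, then $\log f_A(n)\asymp d^n/\sqrt n$.
\end{example}
\begin{proof}
Only types $\mathbf3$ and $\mathbf4$ occur~\cite[Theorem~8.6]{HM}, so all members of $\cU$ can be taken to be lattice targets. Thus $t\in\{-\frac12,0\}$ and $d=\max_U|A/\kappa_U|$. For $U=\{0,1\}$, the congruence $\kappa_U$ is the largest one that does not contain $(0,1)$. Hence $A/\kappa_U$ is subdirectly irreducible. Conversely, let $\theta$ have a unique cover $\theta^*$, and let $U$ be a $\langle\theta,\theta^*\rangle$-minimal set. Then $(0,1)\in\theta^*\setminus\theta$, so $\kappa_U=\theta$.

In a lattice all polynomials preserve the order. Therefore the least and the greatest elements are comparable under $\sqsubseteq$, and they are separated by $e$. So $A/\kappa_U$ is never an antichain, and $t=-\frac12$.
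\end{proof}

\begin{example}
Every finite algebra in a congruence $3$-permutable variety has integer potential. There is a finite algebra of finite signature that generates a congruence $4$-permutable variety and has irrational potential. There is also such an algebra of irrational potential with a semilattice operation.
\end{example}
\begin{proof}
Congruence $3$-permutable varieties are congruence modular by a classical theorem of B.~J\'onsson. Polin's variety is locally finite and $4$-permutable, but not congruence modular~\cite{DF}. The $4$-permutability is witnessed by three idempotent ternary terms. Take a finite algebra generating a non-modular subvariety of Polin's variety, and keep only these three operations. The reduct generates a locally finite idempotent variety that is $4$-permutable and not congruence modular. Apply Theorem~\ref{TheoremConverse}, noting that expansions retain the three terms. For the last claim, apply the same theorem to the variety of semilattices.
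\end{proof}

\begin{example}\label{ExampleNoLimit}
There is a four-element algebra $A$ with countably many basic operations such that
$$\liminf_{n\to\infty}\sqrt[n]{\log f_A(n)}=1,\qquad\limsup_{n\to\infty}\sqrt[n]{\log f_A(n)}\geqslant2^{1/4}.$$
\end{example}
\begin{proof}
Let $s(m)=\lceil2\log_2m\rceil+2$, and let $N$ be a positive multiple of $4$. We first find a set $Z_N\subseteq\{0,1\}^N$ of $2^{N/4}$ words with the following property. For every $m\leqslant N/4$ and every map $\pi\colon\{1,\ldots,N\}\to\{1,\ldots,m\}$, fewer than $s(m)$ words of $Z_N$ are constant on all fibers of $\pi$.

Choose $2^{N/4}$ words independently and uniformly. Two of them coincide with probability at most $2^{-N/2}$. For a given $m$ and $s=s(m)$, the property fails with probability at most
$$m^N\,2^{Ns/4}\,2^{(m-N)s}\leqslant m^N2^{-Ns/2}\leqslant2^{-N}.$$
Since $2^{-N/2}+\frac N42^{-N}<1$, the required set exists.

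Put $N_1=4$, $m_i=2^{N_i}$ and $N_{i+1}=4m_i$. Let $A=\{0,1,u,v\}$. For each $i$ and each $Z\subseteq Z_{N_i}$, introduce the $N_i$-ary operation $\chi_Z$ that equals $u$ on $Z$ and $v$ elsewhere. Then $\log_2f_A(N_i)\geqslant2^{N_i/4}$, which gives the second assertion.

Any term with nested operations is the constant $v$. So, apart from this constant and the projections, the $m$-ary term operations have the form $\chi_Z(x_{\pi(1)},\ldots,x_{\pi(N)})$. Let $m=m_i$. The operations $\chi_Z$ of arity at most $N_i$ produce at most $i\,2^m\,m^{\log_2m}$ such functions. If the arity is larger, then $N\geqslant4m$. In that case the function is determined by the image of $\pi$ and by the fewer than $s(m)$ assignments of $0$ and $1$ to these variables that give the value $u$. This leaves at most $2^m(2^m+1)^{s(m)}$ possibilities. Hence $\log f_A(m_i)=O(m_i\log m_i)$, and the first assertion follows.
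\end{proof}

\end{document}
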